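\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathbf{proj}}
\newcommand{\inprod}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Short Proof of the Dimension Lower Bound\\ for Oblivious Subspace Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em oblivious subspace embedding (OSE)} is a random $m\times n$ matrix which, on each fixed
$d$-dimensional subspace of $\R^n$, preserves all Euclidean norms up to a factor $1\pm\eps$ with
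probability at least $1-\delta$. Nelson and Nguyen proved the optimal bound
$m=\Omega(\min\{n,(d+\log(1/\delta))/\eps^2\})$ for all $\eps,\delta\in(0,1/3)$. We give a short,
self-contained proof of this theorem. Reflecting a random vector in the row space of the matrix
produces two inputs with the same image and different lengths, and this single construction yields
both the $d$ term and the $\log(1/\delta)$ term. The only probabilistic inequalities used are
Markov's inequality and the union bound.
\end{abstract}

\section{Introduction}

Fix $\eps,\delta\in(0,1/3)$ and integers $1\le d\le m\le n$. Say that a matrix $\Pi$
{\em preserves} a vector $x$ if
$$ (1-\eps)\|x\|_2\le\|\Pi x\|_2\le(1+\eps)\|x\|_2 , $$
and call $\Pi$ a {\em subspace embedding} for a linear subspace $W$ if it preserves each $x\in W$.
A distribution $\mathcal{D}$ on $\R^{m\times n}$ is an {\em oblivious subspace embedding (OSE)} if
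\begin{equation}\label{eq:ose}
\Pr_{\Pi\sim\mathcal{D}}\left(\Pi\text{ is a subspace embedding for }W\right)\ge 1-\delta
\end{equation}
whenever $W\subseteq\R^n$ has dimension $d$. The same guarantee then holds for subspaces of smaller
dimension.

Sarl\'os \cite{Sarlos06} brought OSEs into numerical linear algebra, where they are used to replace
a regression or low rank approximation problem with $n$ rows by one with $m$ rows; see the survey
\cite{Woodruff14}. The cost of solving the smaller problem grows with $m$, so one wants $m$ as small
as possible. A scaled Gaussian matrix achieves $m=O((d+\log(1/\delta))/\eps^2)$, and the identity
achieves $m=n$. Nelson and Nguyen \cite{NN14} showed that no OSE beats the better of these two by
more than a constant factor.

The proofs of this lower bound that we know treat its two terms separately. The term
$\eps^{-2}\log(1/\delta)$ is the lower bound for the distributional Johnson--Lindenstrauss lemma.
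Jayram and Woodruff \cite{JW13} proved it through communication complexity. Kane, Meka and Nelson
\cite{KMN11} proved it by splitting a random unit vector along the row space and kernel of $\Pi$ and
estimating a beta density, and Burr, Gao and Knoll \cite{BGK18} refined their method to find the
sharp constant.

For the term $d/\eps^2$, the argument of \cite{NN14} bounds the condition number of $\Pi$ on a random
subspace. It uses the Hanson--Wright inequality, Cauchy interlacing, a symmetrization, two cases
according to the size of $m$, and the result of \cite{KMN11}. Li and Woodruff \cite{LW16} found a
second route, as part of a stronger theorem on sketching the operator norm with constant failure
probability. They bound the $\chi^2$-divergence between sketches of a Gaussian matrix with and without
a rank one spike, and separate the two cases using a tail bound for the norm of a Gaussian matrix.
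In related recent work, Epperly and Webber \cite{EW26} determine the best mean squared error that an
oblivious embedding can achieve in sketched least squares.

\paragraph{Our contribution:} We prove the full bound
$m=\Omega(\min\{n,(d+\log(1/\delta))/\eps^2\})$, for all $\eps,\delta\in(0,1/3)$ and all $d\ge1$, by
one elementary argument with explicit constants (Theorem~\ref{thm:main}). It needs no singular
values, concentration inequalities, divergences or earlier lower bounds. In particular the case
$d=1$ reproves the bound of \cite{JW13,KMN11}. We do not address the sparsity tradeoffs that also
appear in \cite{NN14}.

\bigskip

The idea is as follows. Keep only $N$ columns of $\Pi$, where $N$ is a large constant times $m$. A
random unit vector $u\in\R^N$ then lies mostly in the kernel of $\Pi$. Its reflection $u'$ in the row
space is therefore close to $-u$, although it has the same distribution and the same image as $u$. If
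a unit vector $v$ has inner product much larger than $\eps$ with the kernel part of $u$, then $v+u$
is noticeably longer than $v+u'$, and $\Pi$ cannot preserve both. A random $(d-1)$-dimensional
subspace typically contains a $v$ for which this inner product is of order $\sqrt{d/N}$, and even a
single random $v$ reaches order $\sqrt{\log(1/\delta)/N}$ with probability comparable to $\delta$.

Several ingredients are borrowed. As in \cite{NN14}, we apply Yao's principle to a random subspace
and project one direction onto the other $d-1$. That paper also uses a reflection, but in $\R^m$ and
in order to discard the singular values of $\Pi$. The split along row space and kernel is from
\cite{KMN11}, the deletion of columns is noted in \cite{BGK18}, and comparing two indistinguishable
inputs is the standard two-point method. Lemma~\ref{lem:sphere} combines two classical devices:
squaring a Gaussian probability in order to pass to the plane \cite{Polya49}, and representing
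uniform order statistics by exponentials \cite[Chapter V]{Devroye86}. What we add is the pair
$v+u$, $v+u'$, which takes $\Pi$ out of the problem in one step.

\subsection{Notation}
All norms are Euclidean and all logarithms are natural. The unit sphere of $\R^N$ is $S^{N-1}$, and
$\proj_V$ is the orthogonal projection onto a subspace $V$. For a vector $u$ and a set $S$ we write
$u+S=\{u+v: v\in S\}$. A random unit vector, or a random subspace of a given dimension, is always
drawn from the rotation invariant distribution.

\section{Dimension lower bound}

We need two short lemmas. The first is deterministic, and says that two vectors with the same image
can both be preserved only if their lengths are close.

\begin{lemma}\label{lem:pair}
Let $\Pi\in\R^{m\times N}$ and $u,v\in S^{N-1}$. Write $u=a+b$ with $a$ in the row space of $\Pi$ and
$b$ in its kernel, and suppose $\|a\|\le1/3$. If $\Pi$ preserves both $x=v+a+b$ and $y=v+a-b$, then
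$\inprod{v,b}^2\le8\eps^2\|b\|^2$.
\end{lemma}
\begin{proof}
Since $\Pi x=\Pi y$, we have $\bigl|\|x\|-\|y\|\bigr|\le\eps(\|x\|+\|y\|)$. Multiply by
$\|x\|+\|y\|$, and use $a\perp b$ and $\|a\|^2+\|b\|^2=\|v\|^2=1$:
$$
4|\inprod{v,b}|=\bigl|\|x\|^2-\|y\|^2\bigr|\le2\eps\left(\|x\|^2+\|y\|^2\right)
=8\eps\left(1+\inprod{v,a}\right)\le\frac{32}{3}\eps .
$$
Hence $\inprod{v,b}^2\le64\eps^2/9\le8\eps^2\|b\|^2$, as $\|b\|^2\ge8/9$.
\end{proof}

The second lemma bounds the probability that a random projection is short.

\begin{lemma}\label{lem:sphere}
Let $1\le k<N$ and $0<r<1$. Let $b\in\R^N$ be a fixed non-zero vector and $V\subset\R^N$ a random
$k$-dimensional subspace. Then $q=\Pr(\|\proj_V b\|^2\le r\|b\|^2)$ does not depend on $b$, and
$$ q^2\le\frac{Nr}{k}\qquad\text{and}\qquad q^2\le1-(1-r)^N . $$
\end{lemma}
\begin{proof}
By rotation invariance we may instead fix $V$ and make the direction of $b$ random. Thus
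$q=\Pr(\sum_{i\le k}g_i^2\le r\sum_{i\le N}g_i^2)$ for a standard Gaussian vector $g\in\R^N$. Take an
independent copy $h$ of $g$ and put $T_j=\sum_{i\le j}(g_i^2+h_i^2)$. If the event holds for both $g$
and $h$, then adding the two inequalities gives $T_k\le rT_N$. So $q^2\le\Pr(T_k/T_N\le r)$.

The variables $g_i^2+h_i^2$ are independent exponentials of mean $2$, so $(T_1,\ldots,T_N)$ has
density $2^{-N}e^{-t_N/2}$ on $\{0<t_1<\cdots<t_N\}$. This density depends only on $t_N$. Therefore
$T_1/T_N,\ldots,T_{N-1}/T_N$ are distributed as $N-1$ independent uniform points of $[0,1]$, listed
in increasing order. If $X$ counts those points that lie in $[0,r]$, we have shown that
$q^2\le\Pr(X\ge k)$. The two claims follow from
\[
\Pr(X\ge k)\le\frac{\E X}{k}=\frac{(N-1)r}{k}
\qquad\text{and}\qquad
\Pr(X\ge k)\le\Pr(X\ge1)=1-(1-r)^{N-1}. \qedhere
\]
\end{proof}

The lower bound now follows by applying Lemma~\ref{lem:pair} to a random $u$.

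\begin{theorem}\label{thm:main}
Let $\eps,\delta\in(0,1/3)$ and $1\le d\le m\le n$. If an OSE with these parameters exists, then
$$ m\ge\min\left\{\frac{n}{81},\ \frac{d+\log(1/\delta)}{50000\,\eps^2}\right\}. $$
\end{theorem}
\begin{proof}
Put $N=81m$. We are done unless $n\ge N$. In that case keep only the first $N$ columns of $\Pi$,
which leaves an OSE on $\R^N$.

If $d\ge2$, let $S$ be the unit sphere of a random $(d-1)$-dimensional subspace of $\R^N$. If $d=1$,
let $S$ consist of one random unit vector. In both cases $V=\spn(S)$ is a random subspace of
dimension $k=\max\{d-1,1\}$, and for all $u,b\in\R^N$,
$$ \dim\spn(u+S)\le d\qquad\text{and}\qquad\max_{v\in S}|\inprod{v,b}|=\|\proj_V b\| . $$
Let $u$ be a random unit vector independent of $S$. Averaging \eqref{eq:ose} over $W=\spn(u+S)$
shows that some {\em fixed} matrix $\Pi\in\R^{m\times N}$ preserves all of $u+S$ with probability at
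least $1-\delta$ over $(u,S)$.

Write $u=a+b$ with $a$ in the row space of this $\Pi$ and $b$ in its kernel, and let $u'=a-b$. The map
$u\mapsto u'$ is a fixed orthogonal transformation, so $(u',S)$ is distributed as $(u,S)$. Hence,
with probability at least $1-2\delta$, the matrix $\Pi$ preserves all of $u+S$ and all of $u'+S$.
Applying Lemma~\ref{lem:pair} to every $v\in S$ and setting $r=8\eps^2<8/9$, we obtain
\begin{equation}\label{eq:key}
\Pr\left(\|a\|\le1/3\ \text{ and }\ \|\proj_V b\|^2>r\|b\|^2\right)\le2\delta .
\end{equation}

Since $\E\|a\|^2=\rank(\Pi)/N\le1/81$, Markov's inequality gives $\|a\|\le1/3$ with probability at
least $8/9$. Given any such $u$, the second event in \eqref{eq:key} has probability $1-q$, with $q$
as in Lemma~\ref{lem:sphere}, because $V$ is independent of $u$ and $b\ne0$. Thus
$1-q\le9\delta/4$, and in particular $q>1/4$. The two bounds of Lemma~\ref{lem:sphere} now give
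$$ k\le16Nr\qquad\text{and}\qquad(1-r)^N\le1-q^2\le2(1-q)\le9\delta/2 . $$
As $1-r\ge e^{-r/(1-r)}\ge e^{-9r}$, the second of these implies $\log(1/\delta)\le9Nr+2$. Finally
$d+2\le k+3\le4k$, so
\[
d+\log(1/\delta)\le4k+9Nr\le73Nr=73\cdot81\cdot8\,\eps^2m\le50000\,\eps^2m . \qedhere
\]
\end{proof}

\end{document}
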